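\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}

\numberwithin{equation}{section}

\title{Renormalized Oscillation Theory for Singular Linear
Hamiltonian Pencils via Comparison of Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a singular linear Hamiltonian system that depends nonlinearly on its
spectral parameter, the eigenvalues in a gap of the essential spectrum
can be counted with a Maslov index. Howard and Sukhtayev established this
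count as an inequality, with equality under non-intersection conditions
near the singular endpoints. We give a short proof of their theorems. We
consider all coefficient matrices lying between the two that correspond
to the ends of the spectral interval, and we show that the Pr\"ufer phases
are continuous and strictly monotone on this convex set. The eigenvalue
count and the oscillation count then arise from two monotone paths in the
set. The same argument shows that on open spectral intervals equality
always holds, so the non-intersection conditions can be dropped.
\end{abstract}

\section{Introduction} \label{introduction}

In this paper, we count the eigenvalues of linear Hamiltonian systems
\begin{equation} \label{hammy}
Jy' = \BB(x;\lambda) y, \quad x \in (a,b), \quad y(x) \in \CC^{2n},
\quad J = \begin{pmatrix} 0_n & -I_n \\ I_n & 0_n \end{pmatrix},
\end{equation}
with $-\infty \le a < b \le +\infty$. One or both endpoints are singular,
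and $\BB$ may depend nonlinearly on $\lambda$. Problems of this kind come
from Schr\"odinger equations with energy-dependent potentials, from the
stability of hydraulic shocks, and from magnetohydrodynamics; all three
are discussed in \cite{HS2025}.

Renormalized oscillation theory counts the eigenvalues between $\lambda_1$
and $\lambda_2$ by the zeros of a Wronskian, formed from solutions at
$\lambda_1$ that satisfy the left boundary condition and solutions at
$\lambda_2$ that satisfy the right one. It originates with Gesztesy,
Simon, and Teschl \cite{GST1996}, who treated Sturm--Liouville operators.
For systems linear in $\lambda$, it was developed by Gesztesy and
Zinchenko \cite{GZ2017} in the limit-point case and by Howard and
Sukhtayev \cite{HS2022} for general singular endpoints. Regular systems
nonlinear in $\lambda$ are treated in \cite{HS2} (see \cite{BKS2012} for
their classical oscillation theory), and singular ones in \cite{HS2025}.

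The proof in \cite{HS2025} establishes self-adjointness at each $\lambda$
through Niessen's decomposition, constructs a Green's function, and
continues the solutions in $\lambda$ by Neumann series, which are
differentiated term by term and patched together. The count is then
obtained from homotopies around a rectangle and a triangle, with
monotonicity in $x$ taken from \cite{HS2}. We replace this development
with the following three steps, in which $\BB_j = \BB(\cdot;\lambda_j)$.

\medskip
\noindent
1. If the pencil has no essential spectrum in $[\lambda_1,\lambda_2]$,
then $0$ is outside the essential spectrum for \emph{every} coefficient
$B$ with $\BB_1 \le B \le \BB_2$.

\medskip
\noindent
2. By the Lagrange identity, the Pr\"ufer phases of $Jy' = By$ are
continuous and strictly decreasing functions of $B$.

\medskip
\noindent
3. The path $\lambda \mapsto \BB(\cdot;\lambda)$ joins $\BB_1$ to $\BB_2$
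monotonically, and its crossings are the eigenvalues. A second monotone
path uses $\BB_1$ to the left of a point $s$ and $\BB_2$ to the right,
with $s$ moving from $b$ to $a$. Its interior crossings are the zeros of
the Wronskian. By the intermediate value theorem, both paths have the same
number of crossings.

\medskip
The second path is continuous up to and including the singular endpoints.
For this reason no error terms appear there, and we obtain an identity
where \cite{HS2025} has an inequality.

Several ingredients are borrowed. Joining two solutions at a zero of their
Wronskian, and estimating from the midpoint of the gap, are ideas from
\cite{GST1996}. Kr\"uger and Teschl \cite{KT2009} study scalar Pr\"ufer
angles along the segment between two operators, and also vary the support
of a perturbation. Matrix Pr\"ufer phases are developed by Atkinson
\cite{Atkinson1964} (see also \cite{SU2019}), and comparison principles
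for abstract spectral flow appear in \cite{PW2013,SW2019}. Step 1 uses the
Birman--Schwinger operator \cite{Birman1961,Schwinger1961}. We use no
result of \cite{HS2025}. Apart from textbook facts, our only input is the
existence of self-adjoint boundary conditions at a single value of
$\lambda$, which is needed to pose the problem.

{\it Plan of the paper}. Section \ref{results-section} contains the
assumptions and the theorems. Step 1 is carried out in Section
\ref{operator-section}, Step 2 in Sections \ref{subspace-section} and
\ref{maslov-section}, and Step 3 in Section \ref{theorems-section}.
Section \ref{applications-section} gives an application.

{\it Notational conventions}. Inequalities between matrix functions hold
a.e., in the sense of Hermitian forms. For a weight $M \ge 0$, we write
$L^2_M$ for the Hilbert space of functions $f$ with
$\int_a^b f^*Mf\,dx < \infty$, modulo those of norm zero. Weak convergence
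is denoted by $\rightharpoonup$. We recall that a bounded sequence in
$L^2_M$ that converges a.e.\ also converges weakly, to the same limit.

\section{Statements of the Main Results} \label{results-section}

Let $\lambda$ range over an interval $I \subset \mathbb{R}$, and fix
$\lambda_0 \in I$. We keep the labels of \cite{HS2025}, recording only the
part of each assumption that we use.

\medskip
{\bf (A)} For each $\lambda \in I$, the matrix $\BB(\cdot;\lambda)$ and
its $\lambda$-derivative $\BB_\lambda(\cdot;\lambda)$ are self-adjoint and
locally integrable on $(a,b)$, and $\BB_\lambda(\cdot;\lambda) \ge 0$.

\medskip
{\bf (B)} Each non-trivial solution of (\ref{hammy}) satisfies
$\int_c^d y^* \BB_\lambda(x;\lambda) y\,dx > 0$ whenever $a<c<d<b$.

\medskip
{\bf (C)} The spaces $L^2_{\BB_\lambda(\cdot;\lambda)}$, $\lambda \in I$,
coincide, and their norms are equivalent.

\medskip
{\bf (D)} The space of solutions of
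\begin{equation} \label{linear-hammy}
Jy' = (\BB(x;\lambda_0) + \mu \BB_\lambda(x;\lambda_0)) y
\end{equation}
that belong to $L^2_{\BB_\lambda}$ near $a$ has the same dimension for all
$\mu \in \CC \setminus \mathbb{R}$, and likewise at $b$.

\medskip
{\bf (E)} For each $\lambda_* \in I$ and all $\lambda \in I$ near
$\lambda_*$,
\begin{equation} \label{E-relation}
\BB(x;\lambda) - \BB(x;\lambda_*)
= \BB_\lambda(x;\lambda_*) \mathcal{E}(x;\lambda,\lambda_*),
\end{equation}
where multiplication by $\mathcal{E}(\cdot;\lambda,\lambda_*)$ is a bounded
operator on $L^2_{\BB_\lambda}$, continuously differentiable in $\lambda$
with respect to the operator norm.

\medskip
We speak of the \emph{regular case} when the following also holds and the
boundary condition at $a$ is given by a matrix $\alpha(\lambda)$, as below.

\medskip
{\bf (A)$'$} The endpoint $a$ is finite, and $\BB(\cdot;\lambda)$,
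$\BB_\lambda(\cdot;\lambda)$ are integrable near $a$.

\medskip
The maximal domain $\mathcal{D}_M$ consists of those
$y \in \AC_{\loc} \cap L^2_{\BB_\lambda}$ for which
$Jy' - \BB(\cdot;\lambda) y = \BB_\lambda(\cdot;\lambda) f$ with some
$f \in L^2_{\BB_\lambda}$. We denote by $\mathcal{T}(\lambda)$ the map
$y \mapsto f$, restricted by the boundary conditions
\begin{equation} \label{bc}
\lim_{x \to a^+} U^a(x)^* J y(x) = 0, \qquad
\lim_{x \to b^-} U^b(x)^* J y(x) = 0.
\end{equation}
In the regular case, we take $\alpha \in C^1(I,\CC^{n \times 2n})$ with
$\rank \alpha(\lambda) = n$ and $\alpha(\lambda) J \alpha(\lambda)^* = 0$,
replace the first condition by $\alpha(\lambda) y(a) = 0$, and write
$\mathcal{T}^\alpha(\lambda)$.

As in \cite{HS2025}, $U^a$ and $U^b$ are the $2n \times n$ matrix solutions
of (\ref{linear-hammy}), at a fixed non-real $\mu$, that Niessen's
construction provides. The linear theory \cite[Lemma 1.1]{HS2022} (see also
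\cite[Chapter VI]{Krall2002}) gives the following under {\bf (A)},
{\bf (B)}, and {\bf (D)}.

\medskip
{\bf (S)} $\mathcal{T}(\lambda_0)$ is self-adjoint. In the regular case,
$\mathcal{T}^\alpha(\lambda_0)$ is self-adjoint for each constant matrix
$\alpha$ with $\rank \alpha = n$ and $\alpha J \alpha^* = 0$.

\medskip
\noindent
This is our only use of {\bf (D)}, and the only property of $U^a$ and $U^b$
that we need.

\begin{remark} \label{relation-remark}
If $\BB_\lambda$ is not invertible, a function $y$ of norm zero may have a
non-zero image $f$, and $\mathcal{T}(\lambda)$ must then be read as a linear
relation. Our proofs cover this possibility. A self-adjoint relation is the
orthogonal sum of a self-adjoint operator, which carries the spectrum, and
a purely multivalued part \cite[Chapter 1]{BHS2020}. An equation $Ty = f$
then means that $(y,f)$ lies in the graph of $T$, and functions of $T$ are
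taken to vanish on the multivalued part.
\end{remark}

For $S \subset I$, we set
$\mathcal{N}(S) = \sum_{\lambda \in S} \dim \ker \mathcal{T}(\lambda)$, and
we define $\mathcal{N}^\alpha(S)$ similarly. A solution \emph{lies left}
(respectively \emph{right}) if it belongs to $L^2_{\BB_\lambda}$ near $a$
(respectively $b$). We let $\ell_a(x;\lambda) \subset \CC^{2n}$ be the space
of values at $x$ of the solutions of (\ref{hammy}) that lie left and satisfy
the first condition in (\ref{bc}). The spaces $\ell_b(x;\lambda)$ and, in the
regular case, $\ell_\alpha(x;\lambda)$ are defined in the same way from their
boundary conditions.

Under the hypotheses of the theorems below, we will show that for
$\lambda \in [\lambda_1,\lambda_2]$ these spaces are continuous in
$(x,\lambda)$ and \emph{Lagrangian}: they have dimension $n$, and $v^*Ju$
vanishes on them. We write $\mathbf{X}_a$, $\mathbf{X}_b$,
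$\mathbf{X}_\alpha$ for frames, that is, matrices whose columns form bases.
The Maslov index is recalled in Section \ref{maslov-section}. On $[a,b)$ or
$(a,b)$ it is understood as a limit over compact subintervals, and the
existence of the limit is part of each assertion.

\begin{theorem} \label{regular-singular-theorem}
Assume {\bf (A)}--{\bf (E)} and {\bf (A)$'$}. Let $\lambda_1 < \lambda_2$ lie
in $I$, and suppose that $0 \notin \sigma_{\ess}(\mathcal{T}^\alpha(\lambda))$
and $\alpha(\lambda) J \partial_\lambda \alpha(\lambda)^* \ge 0$ for all
$\lambda \in [\lambda_1,\lambda_2]$. Then
\begin{equation*}
\begin{aligned}
\mathcal{N}^\alpha((\lambda_1,\lambda_2))
&= \mas(\ell_\alpha(\cdot;\lambda_1), \ell_b(\cdot;\lambda_2); [a,b)) \\
&\quad - \mas(\ell_\alpha(a;\cdot), \ell_b(a;\lambda_2); [\lambda_1,\lambda_2]).
\end{aligned}
\end{equation*}
In particular, $\mathcal{N}^\alpha([\lambda_1,\lambda_2))$ is at least the
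right-hand side, with equality if and only if $\lambda_1$ is not an
eigenvalue.
\end{theorem}

\begin{theorem} \label{singular-theorem}
Assume {\bf (A)}--{\bf (E)}. Let $\lambda_1 < \lambda_2$ lie in $I$, and
suppose that $0 \notin \sigma_{\ess}(\mathcal{T}(\lambda))$ for all
$\lambda \in [\lambda_1,\lambda_2]$. Then
\begin{equation*}
\mathcal{N}((\lambda_1,\lambda_2))
= \mas(\ell_a(\cdot;\lambda_1), \ell_b(\cdot;\lambda_2); (a,b)).
\end{equation*}
In particular, $\mathcal{N}([\lambda_1,\lambda_2))$ is at least the
right-hand side, with equality if and only if $\lambda_1$ is not an
eigenvalue.
\end{theorem}

\begin{theorem} \label{nullity-theorem}
In the setting of Theorem \ref{singular-theorem},
\begin{equation*}
\mas(\ell_a(\cdot;\lambda_1), \ell_b(\cdot;\lambda_2); (a,b))
= \sum_{x \in (a,b)} \dim \ker
\mathbf{X}_a(x;\lambda_1)^* J \mathbf{X}_b(x;\lambda_2) < \infty.
\end{equation*}
In the setting of Theorem \ref{regular-singular-theorem}, the same holds with
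$\ell_\alpha$ and $\mathbf{X}_\alpha$ in place of $\ell_a$ and $\mathbf{X}_a$,
and with the Maslov index taken on $[a,b)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.12, 2.14, and 2.16 of \cite{HS2025}.
The hypotheses for equality there include the requirement that, for $c$
near $b$,
\begin{equation*}
\ell_a(c;\lambda_1) \cap \ell_b(c;\lambda) = \{0\}
\quad \text{for all } \lambda \in [\lambda_1,\lambda_2),
\end{equation*}
with $\ell_\alpha$ for $\ell_a$ in the regular case. At $\lambda = \lambda_1$
this already says that $\lambda_1$ is not an eigenvalue. The further
Assumption {\bf (F)} of \cite{HS2025} requires that
$\BB(\cdot;\lambda_2) \ge \BB(\cdot;\lambda_1)$ and that the Wronskian not be
singular on a whole interval. We do not assume it, and it follows from Lemma
\ref{weight-lemma} and Theorem \ref{nullity-theorem}.
\end{remark}

\section{The Self-Adjoint Operators $\mathcal{L}_B$} \label{operator-section}

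From now on, we work under the hypotheses of Theorem
\ref{regular-singular-theorem} or Theorem \ref{singular-theorem}. We first
reduce {\bf (C)} and {\bf (E)} to a matrix inequality.

\begin{lemma} \label{weight-lemma}
For each compact interval $I_0 \subset I$ there is $\kappa \ge 1$ so that, for
all $\lambda < \lambda'$ in $I_0$,
\begin{equation} \label{weights}
\kappa^{-1} \BB_\lambda(\cdot;\lambda_0)
\le \frac{\BB(\cdot;\lambda') - \BB(\cdot;\lambda)}{\lambda' - \lambda}
\le \kappa \BB_\lambda(\cdot;\lambda_0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda_* \in I_0$, and let $\mathcal{E}(\lambda)$ be the operator in
{\bf (E)}. Differentiating (\ref{E-relation}) at $\lambda_*$, we see that
$\mathcal{E}'(\lambda_*)$ is the identity, since a limit in norm agrees with
the a.e.\ limit. By continuity of $\mathcal{E}'$, the difference quotients of
$\mathcal{E}$ near $\lambda_*$ are within $1/2$ of the identity. Hence, for
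$\lambda < \lambda'$ near $\lambda_*$,
\begin{equation*}
\int_a^b f^* \frac{\BB(x;\lambda') - \BB(x;\lambda)}{\lambda' - \lambda} f\,dx
\end{equation*}
lies between $1/2$ and $3/2$ times $\int_a^b f^* \BB_\lambda(x;\lambda_*) f\,dx$.
By {\bf (C)}, we can replace $\lambda_*$ by $\lambda_0$ in the last integral if
we change the constants. Testing with constant vectors on small intervals gives
(\ref{weights}) near $\lambda_*$. We cover $I_0$ by finitely many such
neighborhoods, subdivide $[\lambda,\lambda']$, and add.
\end{proof}

We set
\begin{equation*}
\BB_j = \BB(\cdot;\lambda_j), \quad \Delta = \BB_2 - \BB_1, \quad
\mathcal{K} = \{ B \text{ measurable and self-adjoint} : \BB_1 \le B \le \BB_2 \}.
\end{equation*}
By (\ref{weights}), $\Delta$ is comparable to each of the weights
$\BB_\lambda(\cdot;\lambda)$, and $\BB(\cdot;\lambda) \in \mathcal{K}$ for
$\lambda \in [\lambda_1,\lambda_2]$. We work in $H = L^2_\Delta$, with norm
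$\|\cdot\|$. This space is infinite-dimensional by {\bf (B)}.

If a self-adjoint matrix function $M$ satisfies
$-C\Delta \le M \le C\Delta$, then $M = \Delta F$ with $F = \Delta^{\dagger} M$,
where $\Delta^{\dagger}$ is the Moore--Penrose inverse. Multiplication by $F$ is
the bounded self-adjoint operator on $H$ with quadratic form $\int_a^b f^*Mf\,dx$.
It follows that $\mathcal{D}_M$ does not depend on $\lambda$, and that each
$B \in \mathcal{K}$ can be written as $\BB_1 + \Delta F_B$ with $0 \le F_B \le 1$.

Let $\mathcal{D}$ be the set of $y \in \mathcal{D}_M$ that satisfy the boundary
conditions, where in the regular case we fix the condition
$\alpha(\lambda_1) y(a) = 0$. For $B \in \mathcal{K}$, we define $\mathcal{L}_B$
on $\mathcal{D}$ by
\begin{equation*}
\mathcal{L}_B y = f \iff Jy' - By = \Delta f.
\end{equation*}
Thus $\mathcal{L}_B = \mathcal{L} - F_B$, where $\mathcal{L} = \mathcal{L}_{\BB_1}$.

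All of our operators are obtained from those in {\bf (S)} by changing the
coefficient and the weight. A change of coefficient adds a bounded self-adjoint
operator. A change of weight replaces $T$ by $G^{-1}T$, where $G$ is the bounded,
positive, invertible operator that expresses the new inner product through the
old one. Both changes preserve self-adjointness, so $\mathcal{T}(\lambda)$,
$\mathcal{T}^\alpha(\lambda)$, and $\mathcal{L}_B$ are self-adjoint.

By Weyl's criterion, $0 \in \sigma_{\ess}(T)$ if and only if there is a sequence
with $y_k \rightharpoonup 0$, $Ty_k \to 0$, and $\|y_k\| \not\to 0$. This is
unaffected by a change of weight. Replacing $\alpha(\lambda)$ by
$\alpha(\lambda_1)$ does not affect the essential spectrum either: the difference
of the resolvents maps into the solutions of a homogeneous system, and so has
finite rank. In both cases, therefore,
\begin{equation} \label{gap}
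0 \notin \sigma_{\ess}(\mathcal{L}_{\BB(\cdot;\lambda)}),
\quad \lambda \in [\lambda_1,\lambda_2].
\end{equation}
The next lemma extends this, uniformly, to all of $\mathcal{K}$.

\begin{lemma} \label{gap-lemma}
If $B_k \in \mathcal{K}$, $y_k \in \mathcal{D}$, $y_k \rightharpoonup 0$, and
$\mathcal{L}_{B_k} y_k \to 0$, then $\|y_k\| \to 0$. In particular,
$0 \notin \sigma_{\ess}(\mathcal{L}_B)$ for every $B \in \mathcal{K}$.
\end{lemma}

\begin{proof}
We first show that $\sigma_{\ess}(\mathcal{L}) \cap [0,1] = \emptyset$. By
(\ref{gap}) at $\lambda_1$, the orthogonal projection $P$ onto $\ker \mathcal{L}$
has finite rank. Moreover, the operator $R$ that vanishes on $\ker \mathcal{L}$
and inverts $\mathcal{L}$ on its orthogonal complement is bounded and
self-adjoint, with $\mathcal{L} R f = f - Pf$. Let $S_\lambda$ be the
non-negative square root of $F_{\BB(\cdot;\lambda)}$. It is norm-continuous by
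(\ref{weights}), with $S_{\lambda_1} = 0$ and $S_{\lambda_2} = 1$. Hence
\begin{equation*}
\rho(\lambda) = \max \sigma_{\ess}(S_\lambda R S_\lambda)
\end{equation*}
is continuous, and $\rho(\lambda_1) = 0$.

Suppose $\rho(\lambda) = 1$. Then there are unit vectors $g_k \rightharpoonup 0$
with $S_\lambda R S_\lambda g_k - g_k \to 0$. The vectors
$w_k = R S_\lambda g_k$ satisfy $w_k \rightharpoonup 0$,
$\|S_\lambda w_k\| \to 1$, and
\begin{equation*}
(\mathcal{L} - S_\lambda^2) w_k
= S_\lambda (g_k - S_\lambda w_k) - P S_\lambda g_k \to 0,
\end{equation*}
contrary to (\ref{gap}). So $\rho$ never reaches $1$, and
$\max \sigma_{\ess}(R) = \rho(\lambda_2) < 1$. This excludes $(0,1]$ from
$\sigma_{\ess}(\mathcal{L})$, and $0$ is excluded by (\ref{gap}).

Consequently, for some $\epsilon > 0$, the spectral projection $\Pi$ of
$\mathcal{L}$ for $[-\epsilon, 1+\epsilon]$ has finite rank. Since
$\|F_B - \frac12\| \le \frac12$, we have for all $B \in \mathcal{K}$ and
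$y \in \mathcal{D}$
\begin{equation*}
\|\mathcal{L}_B y\|
\ge \|(\mathcal{L} - \tfrac12) y\| - \tfrac12 \|y\|
\ge (\tfrac12 + \epsilon) \|y - \Pi y\| - \tfrac12 \|y\|
\ge \epsilon \|y\| - (\tfrac12 + \epsilon) \|\Pi y\|.
\end{equation*}
The claim follows, because $\Pi y_k \to 0$.
\end{proof}

\section{The Lagrangian Subspaces $\ell_L$ and $\ell_R$} \label{subspace-section}

Our parameter space is the convex set
$\mathcal{P} = [\lambda_1,\lambda_2] \times \mathcal{K}$, where $\mathcal{K}$ has
the (metrizable) topology of $L^1_{\loc}(a,b)$. For $p = (\tau,B) \in \mathcal{P}$,
we let $\mathcal{Y}_R(p)$ be the space of solutions of $Jy' = By$ that lie right
and satisfy the boundary condition at $b$, and we define $\mathcal{Y}_L(p)$
similarly at $a$. In the regular case the condition at $a$ is
$\alpha(\tau) y(a) = 0$; otherwise $\tau$ plays no role. The spaces of values at
$x$ are denoted by $\ell_R(x;p)$ and $\ell_L(x;p)$.

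We use three elementary facts. First, $|B| \le |\BB_1| + |\Delta|$ on
$\mathcal{K}$. By Gronwall's inequality, solutions are therefore bounded by their
initial values uniformly in $B$, and depend continuously on $B$ and the initial
value. This holds on compact subintervals, and up to $a$ in the regular case.
Second, if $Jy' = By$ and $Jz' = \tilde{B} z$, then we have the Lagrange identity
\begin{equation} \label{lagrange}
(y^* J z)' = y^* (\tilde{B} - B) z.
\end{equation}
Third, for $B \in \mathcal{K}$, a non-trivial solution of $Jy' = By$ satisfies
\begin{equation} \label{definite}
\int_c^d y^* \Delta y\,dx > 0, \quad a < c < d < b.
\end{equation}
Indeed, if $\Delta y = 0$ on $(c,d)$, then $By = \BB_1 y$ there, and {\bf (B)} at
$\lambda_1$ forces $y = 0$.

For the remainder of the proof we fix a point $c \in (a,b)$.

\begin{lemma} \label{subspace-lemma}
The following hold for all $p, \tilde{p} \in \mathcal{P}$.

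\smallskip
(i) If $y \in \mathcal{Y}_R(p)$ and $z \in \mathcal{Y}_R(\tilde{p})$, then
$y(x)^* J z(x) \to 0$ as $x \to b^-$.

\smallskip
(ii) If $y \in \mathcal{Y}_R(p)$, then
$\int_c^b y^* \Delta y\,dx \le C |y(c)|^2$, with $C$ independent of $p$.

\smallskip
(iii) The space $\ell_R(x;p)$ is Lagrangian, and is continuous in $(x,p)$.

\smallskip
\noindent
The corresponding statements hold for $\mathcal{Y}_L$ and $\ell_L$, except that
(i) is omitted in the regular case. In that case, (iii) holds for $x \in [a,b)$.
\end{lemma}

\begin{proof}
In the regular case, $\mathcal{Y}_L(p)$ is given by the initial values
$J \alpha(\tau)^* v$, $v \in \CC^n$, and the statements about it follow from
Gronwall's inequality and (\ref{lagrange}). Otherwise, the two endpoints are
treated alike. We therefore give the proof at $b$.

We begin with a standard cutoff. Fix $c' \in (a,c)$, and let $\Phi$ solve
$J\Phi' = \BB_1 \Phi$ with $\Phi(c) = I_{2n}$, so that $\Phi^* J \Phi = J$. Set
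$M(x) = \int_{c'}^x \Phi^* \Delta \Phi\,d\xi$, noting that $M(c)$ is invertible by
(\ref{definite}). For $u \in \CC^{2n}$, define
\begin{equation*}
\psi_u(x) = \Phi(x) J^{-1} M(x) M(c)^{-1} J u, \quad x \in [c',c],
\end{equation*}
and $\psi_u = 0$ elsewhere. Then $\psi_u(c') = 0$ and $\psi_u(c) = u$. Since
$\Phi J^{-1} \Phi^* = J^{-1}$, we have
$J\psi_u' - \BB_1 \psi_u = \Delta \Phi M(c)^{-1} J u$ on $(c',c)$. Hence, for
$B \in \mathcal{K}$,
\begin{equation*}
J \psi_u' - B \psi_u = \Delta g_u \quad \text{on } (a,c),
\end{equation*}
where $g_u$ is linear in $u$, is supported in $[c',c]$, and satisfies
$\|\psi_u\| + \|g_u\| \le C|u|$ uniformly in $B$. Given $y \in \mathcal{Y}_R(p)$,
let $\hat{y}$ equal $\psi_{y(c)}$ on $(a,c]$ and $y$ on $[c,b)$. Then
$\hat{y} \in \mathcal{D}$ and $\mathcal{L}_B \hat{y} = g_{y(c)}$.

For (i), write $\mathcal{L} \hat{y} = f$ and $\mathcal{L} \hat{z} = g$. Then
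$(\hat{y}^* J \hat{z})' = \hat{y}^* \Delta g - f^* \Delta \hat{z}$. The integral of
the right-hand side over $(a,b)$ is zero because $\mathcal{L}$ is symmetric, and
$\hat{y}^* J \hat{z}$ vanishes near $a$. This gives (i).

If (ii) fails, there are $p_k = (\tau_k,B_k)$ and $y_k \in \mathcal{Y}_R(p_k)$ with
$\int_c^b y_k^* \Delta y_k\,dx = 1$ and $y_k(c) \to 0$. The sequence $\hat{y}_k$ is
bounded in $H$ and tends to zero pointwise, so $\hat{y}_k \rightharpoonup 0$. Also
$\mathcal{L}_{B_k} \hat{y}_k \to 0$ and $\|\hat{y}_k\| \ge 1$, contrary to Lemma
\ref{gap-lemma}.

For (iii), we may take $\tau = \lambda_1$ when computing dimensions. By (i) and
(\ref{lagrange}), the form $v^*Ju$ vanishes on each of $\ell_L = \ell_L(c;p)$ and
$\ell_R = \ell_R(c;p)$, so each has dimension at most $n$. Let
$r = \dim(\ell_L \cap \ell_R) = \dim \ker \mathcal{L}_B$. By Lemma \ref{gap-lemma},
the range of $\mathcal{L}_B$ is $(\ker \mathcal{L}_B)^\perp$. Thus, for all $u$ in a
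subspace of codimension at most $r$, we can solve $\mathcal{L}_B h = g_u$. Then
$\psi_u - h$ solves $Jy' = By$ on $(a,c)$, and $h$ solves it on $(c,b)$, so that
\begin{equation*}
u = (u - h(c)) + h(c) \in \ell_L + \ell_R.
\end{equation*}
It follows that $\dim \ell_L + \dim \ell_R \ge (2n - r) + r = 2n$, and both spaces
are Lagrangian.

Finally, let $p_k \to p$ and $z_k \in \mathcal{Y}_R(p_k)$, with $z_k(c) \to u$. For
$y \in \mathcal{Y}_R(p)$, (i) and (\ref{lagrange}) give
\begin{equation*}
y(c)^* J z_k(c) = - \int_c^b y^* (B_k - B) z_k\,dx.
\end{equation*}
The part of the integral over $[c,d]$ tends to zero for each $d < b$. The remaining
part is at most $C(\int_d^b y^* \Delta y\,dx)^{1/2}$, by (ii) and
$-\Delta \le B_k - B \le \Delta$. Hence $y(c)^* J u = 0$ for all such $y$, and since
$\ell_R(c;p)$ is Lagrangian, it contains $u$. By compactness of the Grassmannian,
$\ell_R(c;p_k) \to \ell_R(c;p)$. Propagating from $c$ to $x$ completes the proof.
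\end{proof}

\section{The Maslov Index} \label{maslov-section}

For $u = \binom{u_1}{u_2} \in \CC^{2n}$, set $u^\pm = u_1 \pm i u_2 \in \CC^n$. Then
\begin{equation} \label{cayley}
v^* J u = \tfrac{i}{2} \big( (v^+)^* u^+ - (v^-)^* u^- \big).
\end{equation}
A Lagrangian subspace with frame $\binom{X}{Y}$ is therefore the set
$\{u : u^+ = V u^-\}$ for the unitary matrix $V = (X + iY)(X - iY)^{-1}$. Following
\cite{HS2,HS2025}, we associate with a pair $\ell_1, \ell_2$ the matrix
$\tilde{W} = - V_1 V_2^{-1}$. A number $-e^{i\theta}$ is an eigenvalue of
$\tilde{W}$ precisely when $V_1 \xi = e^{i\theta} V_2 \xi$ for some $\xi \ne 0$, and
the eigenvalue $-1$ has multiplicity $\dim(\ell_1 \cap \ell_2)$.

If the pair depends continuously on a point of a convex set, the eigenvalues can be
written as $-e^{i\theta_j}$ with continuous real \emph{phases}
$\theta_1, \dots, \theta_n$. To see this, choose a continuous argument $\Theta$ of
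$\det(-\tilde{W})$. At each point, the lists of phases with
$\theta_1 \le \dots \le \theta_n \le \theta_1 + 2\pi$ are obtained from one another by
iterating the shift to $(\theta_2, \dots, \theta_n, \theta_1 + 2\pi)$, which adds
$2\pi$ to the sum. So exactly one list has sum $\Theta$. This list is locally
bounded, and by uniqueness it is continuous.

The Maslov index of a path of pairs is the spectral flow \cite{P96} of $\tilde{W}$
through $-1$. With the conventions of \cite{HS2,HS2025}, a counterclockwise arrival
at $-1$ counts $+1$, a clockwise departure counts $-1$, and other arrivals and
departures count $0$. That is, for any continuous choice of phases,
\begin{equation} \label{maslov-defined}
\mas(\ell_1,\ell_2;[t_0,t_1]) = \sum_{j=1}^n \Big(
\Big\lfloor \frac{\theta_j(t_1)}{2\pi} \Big\rfloor
- \Big\lfloor \frac{\theta_j(t_0)}{2\pi} \Big\rfloor \Big).
\end{equation}

Let $\theta_j(x;p)$ be continuous phases for the pair $\ell_L(x;p), \ell_R(x;p)$ on
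$(a,b) \times \mathcal{P}$, or on $[a,b) \times \mathcal{P}$ in the regular case. Set
\begin{equation*}
\nu(p) = \dim(\mathcal{Y}_L(p) \cap \mathcal{Y}_R(p)), \qquad
m(p) = \sum_{j=1}^n \Big\lfloor \frac{\theta_j(x;p)}{2\pi} \Big\rfloor.
\end{equation*}
For every $x$, exactly $\nu(p)$ of the phases lie in $2\pi\mathbb{Z}$. Those outside
$2\pi\mathbb{Z}$ stay outside under a small change of $x$, so those inside stay
inside. Hence $m(p)$ does not depend on $x$. By (\ref{maslov-defined}), along any
continuous path $(x(t),p(t))$,
\begin{equation} \label{potential}
\mas(\ell_L,\ell_R;[t_0,t_1]) = m(p(t_1)) - m(p(t_0)).
\end{equation}

For $p = (\tau,B)$ and $\tilde{p} = (\tilde{\tau},\tilde{B})$, we write
$p \prec \tilde{p}$ if $\tau \le \tilde{\tau}$, $B \le \tilde{B}$, and
$\tilde{B} - B \ge \epsilon \Delta$ on some open interval, for some $\epsilon > 0$.
The next lemma supplies monotonicity in both $\lambda$ and $x$.

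\begin{lemma} \label{monotonicity-lemma}
If $p \prec \tilde{p}$, then $\theta_j(c;\tilde{p}) < \theta_j(c;p)$ for each $j$.
Consequently, if a continuous path in $\mathcal{P}$ satisfies $p(t) \prec p(t')$
whenever $t < t'$, then
\begin{equation} \label{count}
m(p(t_0)) - m(p(t_1)) = \sum_{t \in [t_0,t_1)} \nu(p(t)).
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, let $p_t = (1-t)p + t\tilde{p} = (\tau_t,B_t)$ and
$\theta(t) = \theta_j(c;p_t)$. Fix $t \in [0,1]$ and a sequence $t_k \to t$ in $[0,1]$,
with $h_k = t_k - t \ne 0$, and set $\delta_k = \theta(t_k) - \theta(t) \to 0$. Let
$V_L, V_R$ be the unitary matrices of $\ell_L(c;p_t), \ell_R(c;p_t)$, and let
$V_{L,k}, V_{R,k}$ be those at $t_k$. Choose unit vectors $\xi_k$ with
$V_{L,k} \xi_k = e^{i\theta(t_k)} V_{R,k} \xi_k$. Along a subsequence,
$\xi_k \to \xi$, and $V_L \xi = e^{i\theta(t)} V_R \xi$.

Let $y$ agree on $(a,c)$ with the element of $\mathcal{Y}_L(p_t)$, and on $(c,b)$ with
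the element of $\mathcal{Y}_R(p_t)$, whose value $u$ at $c$ has $u^- = \xi$. Define
$z_k$ in the same way from $p_{t_k}$ and $\xi_k$. We compute the jump
$(y^*Jz_k)(c-) - (y^*Jz_k)(c+)$ first from (\ref{cayley}), and then from
(\ref{lagrange}) and Lemma \ref{subspace-lemma}(i). This gives
\begin{equation} \label{key}
\tfrac{i}{2} (e^{i\delta_k} - 1) (V_R \xi)^* V_{R,k} \xi_k
= (y^* J z_k)(a) + h_k \int_a^b y^* (\tilde{B} - B) z_k\,dx.
\end{equation}

The left-hand side is $-\frac12 \delta_k (1 + o(1))$. The sequence $z_k$ converges to
$y$ pointwise and is bounded in $H$ by Lemma \ref{subspace-lemma}(ii), so it converges
weakly. Hence the integral tends to $\int_a^b y^*(\tilde{B} - B) y\,dx$, which is
positive by (\ref{definite}), since $y$ is non-trivial on both sides of $c$. The term
at $a$ is zero except in the regular case. In that case $y(a) = J\alpha(\tau_t)^* v$
and $z_k(a) = J\alpha(\tau_{t_k})^* v_k$ with $v_k \to v$. Using
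$\alpha J \alpha^* = 0$, we find
\begin{equation*}
\frac{(y^* J z_k)(a)}{h_k}
= v^* \alpha(\tau_t) J \frac{\alpha(\tau_{t_k})^* - \alpha(\tau_t)^*}{h_k} v_k
\to (\tilde{\tau} - \tau)\, v^* (\alpha J \partial_\lambda \alpha^*)(\tau_t)\, v \ge 0.
\end{equation*}
Dividing (\ref{key}) by $h_k$, we see that $\delta_k / h_k$ has a negative limit along
the subsequence. Since the original sequence was arbitrary,
$(\theta(t') - \theta(t))/(t' - t) < 0$ for all $t' \ne t$ near $t$. This holds at every
$t \in [0,1]$, so $\theta$ is strictly decreasing.

For the second claim, each $\theta_j(c;p(t))$ is continuous and strictly decreasing. As
$t$ runs over $[t_0,t_1)$, it takes each value in
$(\theta_j(c;p(t_1)), \theta_j(c;p(t_0))]$ exactly once. Counting the multiples of
$2\pi$ in these intervals gives (\ref{count}).
\end{proof}

\section{Proofs of the Main Theorems} \label{theorems-section}

We prove the three theorems together. In the regular case, $\ell_a$, $\mathbf{X}_a$,
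and $\mathcal{N}$ stand for $\ell_\alpha$, $\mathbf{X}_\alpha$, and
$\mathcal{N}^\alpha$.

{\it Varying the spectral parameter.} By (\ref{weights}), the path
$p_\lambda = (\lambda, \BB(\cdot;\lambda))$ is continuous and increasing for $\prec$.
We have $\ell_L(x;p_\lambda) = \ell_a(x;\lambda)$ and
$\ell_R(x;p_\lambda) = \ell_b(x;\lambda)$, so these spaces are Lagrangian and
continuous, as claimed in Section \ref{results-section}. Moreover, $\nu(p_\lambda)$ is
the multiplicity of $\lambda$ as an eigenvalue. By (\ref{count}),
\begin{equation} \label{first-path}
\mathcal{N}([\lambda_1,\lambda_2)) = m(\lambda_1,\BB_1) - m(\lambda_2,\BB_2).
\end{equation}

{\it Moving the interface.} For $s$ in the compact interval $[a,b]$ of the extended real
line, let
\begin{equation*}
q_s = (\lambda_1, B^s), \qquad
B^s(x) = \begin{cases} \BB_1(x) & x < s, \\ \BB_2(x) & x \ge s. \end{cases}
\end{equation*}
This path is continuous on all of $[a,b]$, with $q_a = (\lambda_1,\BB_2)$ and
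$q_b = (\lambda_1,\BB_1)$, and $q_{s'} \prec q_s$ for $s < s'$. Applying (\ref{count})
to the reversed path, we obtain
\begin{equation} \label{second-path}
m(q_{s'}) - m(q_s) = \sum_{x \in (s,s']} \nu(q_x), \quad a \le s < s' \le b.
\end{equation}
For $x \in (a,b)$, and for $x = a$ in the regular case,
\begin{equation} \label{identification}
\ell_L(x;q_x) = \ell_a(x;\lambda_1), \qquad \ell_R(x;q_x) = \ell_b(x;\lambda_2).
\end{equation}
Since the kernel of $\mathbf{X}_a^* J$ is $\ell_a$, it follows that
$\nu(q_x) = \dim \ker \mathbf{X}_a(x;\lambda_1)^* J \mathbf{X}_b(x;\lambda_2)$. Set
$\Sigma = \sum_{x \in (a,b)} \nu(q_x)$. Taking $s = a$ and $s' = b$ in
(\ref{second-path}) gives
\begin{equation} \label{total}
m(\lambda_1,\BB_1) - m(\lambda_1,\BB_2) = \Sigma + \nu(p_{\lambda_1}),
\end{equation}
so $\Sigma$ is finite. By (\ref{potential}), (\ref{second-path}), and
(\ref{identification}),
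\begin{equation*}
\mas(\ell_a(\cdot;\lambda_1), \ell_b(\cdot;\lambda_2); [c_1,c_2])
= \sum_{x \in (c_1,c_2]} \nu(q_x)
\end{equation*}
for $a < c_1 < c_2 < b$, and also for $c_1 = a$ in the regular case. The right-hand side
equals $\Sigma$ once $c_1$ and $c_2$ are close enough to $a$ and $b$. This proves the
existence of the limits, along with Theorem \ref{nullity-theorem}.

{\it Comparing the two paths.} Subtracting (\ref{total}) from (\ref{first-path}), we
find
\begin{equation*}
\mathcal{N}((\lambda_1,\lambda_2))
= \Sigma - \big( m(\lambda_2,\BB_2) - m(\lambda_1,\BB_2) \big).
\end{equation*}
By (\ref{potential}), the difference in parentheses is the Maslov index along
$\tau \mapsto (\tau,\BB_2)$ at any fixed $x$. In the setting of Theorem
\ref{singular-theorem}, the subspaces do not depend on $\tau$, and this index is zero.
In the setting of Theorem \ref{regular-singular-theorem}, we take $x = a$, and the index
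is $\mas(\ell_\alpha(a;\cdot), \ell_b(a;\lambda_2); [\lambda_1,\lambda_2])$. This proves
both theorems.
\hfill $\square$

\section{Applications} \label{applications-section}

We illustrate the effect of dropping the non-intersection conditions with the quadratic
Schr\"odinger systems of \cite{HS2025},
\begin{equation*}
-\phi'' + V(x) \phi = (\lambda Q_1(x) + \lambda^2 Q_2(x)) \phi, \quad \phi(x) \in \CC^n.
\end{equation*}
Here $V$, $Q_1$, and $Q_2$ are real and symmetric, $V$ is locally integrable, $Q_1$ and
$Q_2$ are bounded, and $Q_1 + 2\lambda Q_2$ is uniformly positive definite for
$\lambda \in I$. With $y = \binom{\phi}{\phi'}$, we obtain (\ref{hammy}) for
$\BB = \diag(\lambda Q_1 + \lambda^2 Q_2 - V, I_n)$. Assumptions {\bf (A)}--{\bf (C)} are
immediate, {\bf (D)} holds because the coefficients are real
\cite[Theorem V.2.2]{Krall2002}, and {\bf (E)} holds with
\begin{equation*}
\mathcal{E} = (\lambda - \lambda_*)
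\diag\big( (Q_1 + 2\lambda_* Q_2)^{-1} (Q_1 + (\lambda + \lambda_*) Q_2), 0 \big).
\end{equation*}

Suppose $[\lambda_1,\lambda_2]$ contains no essential spectrum. Let $\phi_a$ and $\phi_b$
be the upper $n \times n$ blocks of solution frames $\mathbf{X}_a(\cdot;\lambda_1)$ and
$\mathbf{X}_b(\cdot;\lambda_2)$. Then Theorems \ref{singular-theorem} and
\ref{nullity-theorem} give
\begin{equation*}
\mathcal{N}((\lambda_1,\lambda_2)) = \sum_{x \in (a,b)}
\dim \ker \big( \phi_a(x)^* \phi_b'(x) - \phi_a'(x)^* \phi_b(x) \big).
\end{equation*}
For the hydrogen-type example in \cite{HS2025}, equality is obtained from a Frobenius
expansion at $x = 0$ and a Liouville--Green expansion at $x = +\infty$. The formula above
requires neither.

\end{document}
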